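\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{main}{Main theorem}

\begin{document}

\title[2D Euler-$\alpha$ equations in an exterior domain]
{A Short Proof of Global Well-Posedness for the 2D Euler-$\alpha$
Equations in an Exterior Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of You and Zang that the
Euler-$\alpha$ equations outside a smooth planar obstacle, with the
no-slip condition, have a unique global solution for $H^s$ data,
$s\ge3$. The unfiltered velocity is continued through the obstacle, and
the resulting equation in the whole plane is solved by a Fourier
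truncation. One construction covers all data, all times and all real
$s\ge 3$.
\end{abstract}

\maketitle

\noindent{\sl Keywords\/}: Euler-$\alpha$ equations; exterior domain;
no-slip condition; Friedrichs method

\smallskip
\noindent{\sl AMS Subject Classification} (2020): 35Q35; 76B03; 76A05

\section{Introduction}

Consider an obstacle $\mathcal O\subset\R^2$, the interior of a
$C^\infty$ Jordan curve $\Gamma$, and a fluid occupying
$\Omega=\R^2\setminus\overline{\mathcal O}$. The Euler-$\alpha$ equations
with the no-slip condition are
\begin{equation}\label{EA}
\begin{cases}
\partial_t v+u\cdot\nabla v+\sum_{j=1}^2v_j\nabla u_j+\nabla p=0
   &\text{in }\Omega\times(0,\infty),\\
v=u-\alpha^2\Delta u,\quad \dv u=0&\text{in }\Omega\times[0,\infty),\\
u=0\text{ on }\Gamma,\quad u\to0\text{ as }|x|\to\infty
   &\text{for }t\ge0,\\
u|_{t=0}=u_0&\text{in }\Omega .
\end{cases}
\end{equation}
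One refers to $u$ and $v$ as the \emph{filtered} and \emph{unfiltered}
velocities. The unfiltered vorticity $q=\curl v$ is transported by $u$.
The system describes geodesics of an $H^1$ metric \cite{HMR}, second-grade
fluids without viscosity \cite{DF}, and a vortex blob method \cite{OS}.

In bounded domains, Cioranescu and Ouazar \cite{CO} solved the
second-grade equations by a Galerkin method whose special basis of
eigenfunctions preserves the estimates for both $\|u\|_{H^1}$ and
$\|q\|_{L^2}$. For \eqref{EA} in a bounded domain, there is a Lagrangian
proof by Shkoller \cite{Sh} and a fixed point proof by Lopes Filho,
Nussenzveig Lopes, Titi and Zang \cite{LNTZ}. The exterior problem was
solved by You and Zang \cite{YZ}, who also adapted their method to
positive viscosity \cite{YZ2}. Busuioc, Iftimie, Lopes Filho and
Nussenzveig Lopes \cite{BILN} later gave a different iteration outside a
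disk, for bounded, compactly supported vorticity and any circulation.

These exterior constructions all recover the velocity from $q$ through the
Poisson equation. The obstruction is that $\|q\|_{L^2}$ does not control
$\|u\|_{L^2}$ in an exterior domain. In \cite{YZ} it is met by estimating
the Green function through a conformal map, with constants depending on
the support of $q$. A contraction then gives local solutions with
compactly supported vorticity. These are continued by following the
support, and a further limit reaches general data.

We avoid inverting the curl. Our unknown is a vector field $m$ on
\emph{all of} $\R^2$, which in $\Omega$ represents $v$ up to a gradient.
The Riesz representation theorem gives $u$ from $m$, and we extend $u$ to
a divergence-free field $Sm$ on $\R^2$. Then we consider
\begin{equation}\label{plane}
\partial_t m+(\curl m)(Sm)^\perp+\nabla\pi=0,\qquad \dv m=0
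\qquad\text{in }\R^2 .
\end{equation}
The obstacle now appears only in the fixed linear operator $S$, which
gains two derivatives. A Fourier truncation of \eqref{plane} is an
ordinary differential equation that conserves $\|\curl m\|_{L^2}$. This
bounds one factor of the nonlinearity, so the estimate for $m$ is linear
and the solutions are global. A weak limit solves \eqref{EA}.

The simplification lies in the reduction to \eqref{plane}; the tools are
known. The truncation is a form of Friedrichs' method (compare
\cite[Chapter~3]{MB}), and a whole-plane mollification is used for the
linear transport equation in \cite{YZ2}. For the Euler equations, a
momentum defined up to gradients appears in \cite{Os}, and the device of
solving a modified equation in a larger space appears in \cite{KL}. The
rotational form of the equations, the $H^3$ bound by energy and vorticity,
and uniqueness by an $H^1$ estimate follow \cite{CO}; see also
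\cite{LNTZ,YZ}.

Section~2 fixes notation and states the classical facts that we quote.
Section~3 constructs $S$ and proves the auxiliary estimates. The theorem
is stated and proved in Section~4, and Section~5 contains some comments.

\section{Notation and preliminaries}

The substitution $u(x,t)=\alpha U(x/\alpha,t)$ allows us to take
$\alpha=1$. We write $a^\perp=(-a_2,a_1)$,
$\nabla^\perp=(-\partial_2,\partial_1)$ and
$\curl a=\nabla^\perp\cdot a$, so that $\curl(a^\perp)=\dv a$. We also set
\[
Qu:=\curl(u-\Delta u),\qquad
\langle\xi\rangle:=(1+|\xi|^2)^{1/2},\qquad \Lambda:=(1-\Delta)^{1/2}.
\]
Spaces written without a domain are spaces on $\R^2$, scalar or vector
valued. For real $r\ge0$, the space $H^r$ has inner product
$(f,g)_r=(\Lambda^rf,\Lambda^rg)_{L^2}$ and norm $\|\cdot\|_r$. The space
$H^r(\Omega)$ consists of the restrictions to $\Omega$, with the quotient
norm. The inner product of $L^2(\Omega)$ is $(\cdot,\cdot)_\Omega$. Let
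\begin{gather*}
\mathcal D:=\{\phi\in C_0^\infty(\Omega)^2:\dv\phi=0\},\qquad
V:=\{u\in H_0^1(\Omega)^2:\dv u=0\},\\
(u,\phi)_V:=(u,\phi)_\Omega+(\nabla u,\nabla\phi)_\Omega .
\end{gather*}
Constants $C$ depend only on $\Omega$ and on the Sobolev indices involved.

By the Riesz theorem, each $f\in L^2(\Omega)^2$ determines $Kf\in V$ with
\begin{equation}\label{K}
(Kf,\phi)_V=(f,\phi)_\Omega\quad\text{for all }\phi\in V,
\qquad \|Kf\|_V\le\|f\|_{L^2(\Omega)} .
\end{equation}
For a field $f$ on $\R^2$ we write $Kf$ for $K(f|_\Omega)$. The choice
$\phi=\nabla^\perp\theta$ with $\theta\in C_0^\infty(\Omega)$ shows that,
as distributions,
\begin{equation}\label{QK}
QKf=\curl f\quad\text{in }\Omega .
\end{equation}

If $u\in V$, its extension by zero is a divergence-free field in
$H^1(\R^2)$. It therefore equals $\nabla^\perp\psi$ for some
$\psi\in H^2_{\rm loc}(\R^2)$. The function $\psi$ is constant on the
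connected set $\mathcal O$. We take this constant to be zero and call
$\psi$ the \emph{stream function} of $u$. It depends linearly on $u$,
satisfies $\Delta\psi-\Delta^2\psi=Qu$ in $\Omega$, and obeys the
Poincar\'e inequality
\begin{equation}\label{psi}
\|\psi\|_{H^2(B)}\le C_B\|u\|_V
\quad\text{for every disk }B\supset\overline{\mathcal O}.
\end{equation}

Besides the basic properties of Sobolev spaces, we quote two textbook
results. The first is Stein's theorem \cite[Chapter~VI, \S3]{St}: there is
one linear extension operator $E$ that is bounded from $H^r(\Omega)$ to
$H^r$ for every integer $r\ge0$. Interpolation of the map
$f\mapsto E(f|_\Omega)$ gives the same for real $r\ge0$. The second is
regularity for a scalar elliptic equation on bounded sets.

\begin{lemma}[{see \cite[\S\S6 and 9]{Ag}}]\label{local}
Let $k\ge0$ be an integer, and let $B\Subset B'$ be open disks with either
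$\overline{B'}\subset\Omega$ or $\overline{\mathcal O}\subset B$. Suppose
that $\psi\in H^2(B')$ vanishes on $B'\cap\mathcal O$ and that
$g=\Delta\psi-\Delta^2\psi\in H^k(B'\cap\Omega)$. Then
$\psi\in H^{k+4}(B\cap\Omega)$ and
\[
\|\psi\|_{H^{k+4}(B\cap\Omega)}\le
C_{B,B'}\big(\|g\|_{H^k(B'\cap\Omega)}+\|\psi\|_{H^2(B')}\big).
\]
\end{lemma}

The first case is interior regularity, and its constant does not change
when the pair of disks is translated. The second case is regularity for
the Dirichlet problem in the smooth bounded domain $B'\cap\Omega$, applied
to $\chi\psi\in H_0^2(B'\cap\Omega)$, where $\chi\in C_0^\infty(B')$
equals $1$ on $B$. Interior regularity controls the terms containing
derivatives of $\chi$.

\section{Technical lemmas}

We begin by showing that $Qu$ controls the high derivatives of $u$, once
the energy is known.

\begin{lemma}\label{elliptic}
If $u\in V$ and $Qu\in H^k(\Omega)$ for an integer $k\ge0$, then
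$u\in H^{k+3}(\Omega)$ and
\[
\|u\|_{H^{k+3}(\Omega)}\le C\big(\|Qu\|_{H^k(\Omega)}+\|u\|_V\big).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the stream function of $u$. For each $z\in\mathbb Z^2$ with
$\overline{B(z,2)}\subset\Omega$, apply Lemma~\ref{local} to $\psi$ minus
its mean over $B(z,2)$. With Poincar\'e's inequality this gives
\[
\|u\|^2_{H^{k+3}(B(z,1))}\le
C\big(\|Qu\|^2_{H^k(B(z,2))}+\|u\|^2_{H^1(B(z,2))}\big),
\]
where $C$ is independent of $z$. We sum over $z$, using that the disks
$B(z,2)$ have bounded overlap. The part of $\Omega$ not covered by the
disks $B(z,1)$ lies in one large disk $B\supset\overline{\mathcal O}$.
There we use the second case of Lemma~\ref{local} and \eqref{psi}.
\end{proof}

Next we construct the operator in \eqref{plane}. Extending a solenoidal
field by extending its stream function is a standard device.

\begin{lemma}\label{S}
There is a linear operator $S$ on vector fields $m\in H^1$ such that
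$\dv Sm=0$ in $\R^2$, $Sm=Km$ in $\Omega$, and
\begin{equation}\label{Sbound}
\|Sm\|_{r+2}\le C\|m\|_r\qquad\text{for every real }r\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C_0^\infty(\R^2)$ equal to $1$ near $\overline{\mathcal O}$.
Let $\psi$ be the stream function of $u=Km$, and put
\[
Sm:=\nabla^\perp\big(E(\chi\psi|_\Omega)+(1-\chi)\psi\big)
=\nabla^\perp E(\chi\psi|_\Omega)+(1-\chi)u-\psi\nabla^\perp\chi .
\]
This field is divergence free and equals $u$ in $\Omega$. Let $r\ge1$ be
an integer. By \eqref{K}, \eqref{QK} and Lemma~\ref{elliptic},
$\|u\|_{H^{r+2}(\Omega)}\le C\|m\|_r$. With \eqref{psi}, this gives
$\|\psi\|_{H^{r+3}(B\cap\Omega)}\le C\|m\|_r$ on a fixed disk $B$
containing the support of $\chi$. Since $1-\chi$ and $\nabla^\perp\chi$
vanish near $\overline{\mathcal O}$, each of the three terms of $Sm$
satisfies \eqref{Sbound}. Interpolation gives the remaining values of $r$.
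\end{proof}

The following density statement is classical \cite{He}. We include the
usual cut-off argument, which also appears in \cite{YZ}.

\begin{lemma}\label{density}
$\mathcal D$ is dense in $V$.
\end{lemma}

\begin{proof}
Let $u\in V$ have stream function $\psi$. Take
$\chi\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. For large $R$, set
$\chi_R=\chi(\cdot/R)$ and let $a_R$ be the mean of $\psi$ over
$G_R=\{R<|x|<2R\}$. Since $\chi_R\psi\in H_0^2(\Omega)$ and
$\nabla^\perp\chi_R\in\mathcal D$, the field
$u_R=\nabla^\perp(\chi_R(\psi-a_R))$ lies in the closure of $\mathcal D$.
We have
\[
u-u_R=(1-\chi_R)u-(\psi-a_R)\nabla^\perp\chi_R,
\]
and $\|\psi-a_R\|_{L^2(G_R)}\le CR\|u\|_{L^2(G_R)}$ by Poincar\'e's
inequality. Hence $\|u-u_R\|_V\le C\|u\|_{H^1(\{|x|>R\})}\to0$.
\end{proof}

Two estimates for the nonlinear term remain. The first, needed only for
$s>3$, is an elementary commutator estimate of Kato--Ponce type \cite{KP}.

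\begin{lemma}\label{commutator}
Let $\sigma\ge0$, $f\in H^{\sigma+1}$ and $b\in H^{\sigma+3}$, with
$\dv b=0$. Then
\[
|(b\cdot\nabla f,f)_\sigma|\le
C\big(\|b\|_3\|f\|_\sigma+\|b\|_{\sigma+3}\|f\|_0\big)\|f\|_\sigma .
\]
\end{lemma}

\begin{proof}
Since $(b\cdot\nabla\Lambda^\sigma f,\Lambda^\sigma f)_0=0$, the left side
is at most $\|h\|_0\|f\|_\sigma$, where
$h=\Lambda^\sigma(b\cdot\nabla f)-b\cdot\nabla\Lambda^\sigma f$. For
$\eta,\zeta\in\R^2$,
\[
\big|\langle\eta+\zeta\rangle^\sigma-\langle\eta\rangle^\sigma\big|\,|\eta|
\le C|\zeta|\big(\langle\eta\rangle^\sigma+\langle\zeta\rangle^\sigma\big).
\]
This is immediate if $|\eta|\le2|\zeta|$, and otherwise follows from the
mean value theorem. Consequently
\[
|\hat h|\le C\big(\langle\cdot\rangle|\hat b|\big)*
\big(\langle\cdot\rangle^\sigma|\hat f|\big)
+C\big(\langle\cdot\rangle^{\sigma+1}|\hat b|\big)*|\hat f| .
\]
As $\langle\cdot\rangle^{-2}\in L^2(\R^2)$, we have
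$\|\langle\cdot\rangle^{r+1}\hat b\|_{L^1}\le C\|b\|_{r+3}$ for
$r=0,\sigma$. Young's inequality completes the proof.
\end{proof}

The second estimate will give uniqueness.

\begin{lemma}\label{trilinear}
For $u,w\in V\cap H^3(\Omega)$,
\[
|((Qw)u^\perp,w)_\Omega|\le C\|u\|_{H^3(\Omega)}\|w\|_V^2 .
\]
\end{lemma}

\begin{proof}
Put $\omega=\curl w\in H^2(\Omega)$ and $g=u^\perp\cdot w$. Both factors
of $g$ vanish on $\Gamma$, so $g\in H_0^2(\Omega)$ and
$(Qw,g)_\Omega=(\omega,g-\Delta g)_\Omega$. Since
$\Delta w=\nabla^\perp\omega$,
\[
g-\Delta g=(u-\Delta u)^\perp\cdot w
-2\sum_{j}\partial_ju^\perp\cdot\partial_jw-u\cdot\nabla\omega .
\]
The last term is orthogonal to $\omega$ because $u\in V$. Thus, with all
norms taken over $\Omega$,
\[
|(Qw,g)_\Omega|\le\|\omega\|_{L^2}\big(\|u-\Delta u\|_{L^4}\|w\|_{L^4}
+2\|\nabla u\|_{L^\infty}\|\nabla w\|_{L^2}\big).
\]
Now use the embeddings $H^1(\Omega)\subset L^4(\Omega)$ and
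$H^2(\Omega)\subset L^\infty(\Omega)$.
\end{proof}

\section{Global existence and uniqueness in the exterior domain}

We first solve the truncated form of \eqref{plane}. Let $J_n$ and $P_n$ be
the Fourier multipliers with symbols
\[
\mathbf 1_{\{|\xi|\le n\}}\qquad\text{and}\qquad
\mathbf 1_{\{|\xi|\le n\}}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
They are orthogonal projections in every $H^r$, and $\curl P_n=J_n\curl$.
The Hilbert space $X_n=P_nL^2$ consists of divergence-free fields, and all
the norms $\|\cdot\|_r$ are equivalent on it.

\begin{prop}\label{ode}
Let $s\ge3$, let $m_0\in H^{s-2}$ be a vector field, and put
$A=\|m_0\|_1$. For each $n\ge1$ the problem
\begin{equation}\label{trunc}
\begin{cases}
\partial_tm_n=-P_n(q_nb_n^\perp),\qquad q_n=\curl m_n,\quad b_n=Sm_n,\\
m_n(0)=P_nm_0
\end{cases}
\end{equation}
has a solution $m_n\in C^1([0,\infty);X_n)$. With constants independent of
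$n$ and $t$,
\begin{gather}
\|q_n(t)\|_0\le A,\qquad
\|\partial_tm_n(t)\|_0\le\|(q_nb_n^\perp)(t)\|_0\le CA^2e^{CAt},
\label{low}\\
\|m_n(t)\|_{s-2}\le C\exp\big(Ce^{CAt}\big)\|m_0\|_{s-2}.\label{high}
\end{gather}
\end{prop}

\begin{proof}
We write $m,q,b$ for $m_n,q_n,b_n$.

\emph{Step 1. Local solution.} By \eqref{Sbound} and Sobolev's embedding,
$\|Sm\|_{L^\infty}\le C\|m\|_1$. The right side of \eqref{trunc} therefore
comes from a bounded bilinear map on $X_n$. The Cauchy--Lipschitz theorem
gives a solution, which continues for as long as it stays bounded.

\emph{Step 2. Global solution.} Since $\dv b=0$, the curl of \eqref{trunc}
is $\partial_tq=-J_n(b\cdot\nabla q)$. As $J_nq=q$, for every $\sigma\ge0$
we get
\begin{equation}\label{qsigma}
\frac{\dif}{\dif t}\|q\|_\sigma^2=-2(b\cdot\nabla q,q)_\sigma .
\end{equation}
The right side vanishes for $\sigma=0$. Also
$\|m\|_1^2=\|m\|_0^2+\|q\|_0^2$, because $\dv m=0$. Hence $\|q\|_0$ is
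constant and at most $A$, and
\begin{equation}\label{mzero}
\frac{\dif}{\dif t}\|m\|_1^2=\frac{\dif}{\dif t}\|m\|_0^2
=-2(qb^\perp,m)_0\le C\|q\|_0\|m\|_1^2 .
\end{equation}
It follows that $\|m(t)\|_1\le Ae^{CAt}$. So the solution is global, and
\eqref{low} holds.

\emph{Step 3. Higher derivatives.} Take $\sigma=s-3$. Since
$|\hat q|=|\xi||\hat m|$, the quantity $Y=\|m\|_0^2+\|q\|_\sigma^2$ is
comparable to $\|m\|_{s-2}^2$, uniformly in $n$. By \eqref{Sbound},
\[
\|b\|_3+\|q\|_0\le C\|m\|_1,\qquad \|b\|_{\sigma+3}\le CY^{1/2}.
\]
Therefore \eqref{qsigma}, \eqref{mzero} and Lemma~\ref{commutator} give
\[
Y'\le C\|m\|_1Y\le CAe^{CAt}Y ,
\]
and \eqref{high} follows from Gr\"onwall's inequality.
\end{proof}

We can now prove the theorem of \cite{YZ}.

\begin{main}
Fix a real number $s\ge3$, and let $u_0\in H^s(\Omega)\cap V$ and $T>0$.
There is exactly one $u\in L^\infty(0,T;H^s(\Omega))\cap C([0,T];V)$ that
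solves \eqref{EA} weakly, meaning that, with $v=u-\Delta u$,
\begin{multline}\label{weak}
(u(t),\phi(t))_V-(u_0,\phi(0))_V\\
=\int_0^t(v,\partial_\tau\phi)_\Omega\dif\tau
-\int_0^t\Big(u\cdot\nabla v+\sum_jv_j\nabla u_j,\phi\Big)_\Omega\dif\tau
\end{multline}
for all $\phi\in C^\infty([0,T];\mathcal D)$ and $t\in[0,T]$. It satisfies
\begin{equation}\label{bound}
\|u(t)\|_{H^s(\Omega)}\le M\|u_0\|_{H^s(\Omega)},\qquad 0\le t\le T .
\end{equation}
For $s=3$ the constant $M$ depends only on $\Omega$. For each $s>3$ it
depends only on $\Omega$, $T$ and $\|u_0\|_{H^3(\Omega)}$.
\end{main}

The conditions on $\Gamma$ and at infinity in \eqref{EA} hold pointwise,
since $u(t)\in V\cap H^3(\Omega)$.

\begin{proof}
\emph{Step 1. An integral equation.} For $u$ in the stated class,
\eqref{weak} is equivalent to the following identity in $V$:
\begin{equation}\label{integral}
u(t)=u_0-\int_0^tK\big((Qu)u^\perp\big)\dif\tau,\qquad0\le t\le T.
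\end{equation}
To see this, note that $(Qu)u^\perp\in L^\infty(0,T;L^2(\Omega))$ and
\[
u\cdot\nabla v+\sum_jv_j\nabla u_j=(Qu)u^\perp+\nabla(u\cdot v),
\]
where the gradient is orthogonal to $\mathcal D$. So \eqref{weak} with
$\phi$ independent of time implies \eqref{integral}, by \eqref{K} and
Lemma~\ref{density}. Conversely, \eqref{integral} makes $u$ Lipschitz in
$V$. Differentiating $(u,\phi)_V$ and using
$(u,\partial_t\phi)_V=(v,\partial_t\phi)_\Omega$ then gives \eqref{weak}.

\emph{Step 2. Existence.} Apply Proposition~\ref{ode} to
$m_0=(1-\Delta)Eu_0$. This field satisfies
\[
Km_0=u_0,\qquad A\le C\|u_0\|_{H^3(\Omega)},\qquad
\|m_0\|_{s-2}\le C\|u_0\|_{H^s(\Omega)} .
\]
On $[0,T]$ the $m_n$ are uniformly bounded in $H^{s-2}$ and uniformly
Lipschitz in $L^2$. Apply the Arzel\`a--Ascoli theorem to
$(m_n(\cdot),\theta)_0$, for $\theta$ in a countable dense subset of
$L^2$. Along a diagonal subsequence,
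\[
m_n(t)\rightharpoonup m(t)\quad\text{in }H^{s-2}
\quad\text{for every }t\in[0,T].
\]
The limit is Lipschitz in $L^2$ and obeys \eqref{high}, so it is weakly
continuous in $H^{s-2}$. Set $q=\curl m$, $b=Sm$ and $u=Km$. In $\Omega$
we have $b=u$ and, by \eqref{QK}, $q=Qu$. By \eqref{K} and \eqref{Sbound},
$u$ belongs to the stated class, and
\begin{equation}\label{ubounds}
\|Qu(t)\|_{L^2(\Omega)}\le A,\qquad
\|u(t)\|_{H^s(\Omega)}\le
C\exp\big(Ce^{CAt}\big)\|u_0\|_{H^s(\Omega)} .
\end{equation}

For each $t$, we have $q_n\rightharpoonup q$ in $L^2$ and
$b_n\rightharpoonup b$ in $H^3$. Thus the $b_n$ are bounded in $L^\infty$
and, by Rellich's theorem, converge to $b$ locally uniformly. Hence
$q_nb_n^\perp\rightharpoonup qb^\perp$ in $L^2$. Now let $\phi\in V$,
extended by zero. It is divergence free in $\R^2$, so $P_n\phi\to\phi$ in
$L^2$. By \eqref{trunc},
\[
(m_n(t),\phi)_0=(m_0,P_n\phi)_0-\int_0^t(q_nb_n^\perp,P_n\phi)_0\dif\tau .
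\]
The integrand is bounded by \eqref{low}, and dominated convergence gives
\[
(m(t),\phi)_\Omega=(m_0,\phi)_\Omega
-\int_0^t((Qu)u^\perp,\phi)_\Omega\dif\tau .
\]
By \eqref{K}, this is \eqref{integral}.

\emph{Step 3. The bounds.} For $s>3$, \eqref{bound} is contained in
\eqref{ubounds}. For $s=3$ we use \eqref{integral}, which gives, for
almost every $t$,
\[
\frac{\dif}{\dif t}\|u\|_V^2=-2((Qu)u^\perp,u)_\Omega=0 .
\]
Lemma~\ref{elliptic} and the first bound in \eqref{ubounds} now yield
\[
\|u(t)\|_{H^3(\Omega)}\le C(A+\|u_0\|_V)\le C\|u_0\|_{H^3(\Omega)},
\]
with $C$ depending only on $\Omega$.

\emph{Step 4. Uniqueness.} Let $\tilde u$ be another solution with the
same data, and put $w=\tilde u-u$. Then
\[
(Q\tilde u)\tilde u^\perp-(Qu)u^\perp=(Q\tilde u)w^\perp+(Qw)u^\perp .
\]
Since $w^\perp\cdot w=0$, equation \eqref{integral} and
Lemma~\ref{trilinear} give, for almost every $t$,
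\[
\frac{\dif}{\dif t}\|w\|_V^2=-2((Qw)u^\perp,w)_\Omega
\le C\|u\|_{H^3(\Omega)}\|w\|_V^2 .
\]
As $w(0)=0$, Gr\"onwall's inequality shows that $w=0$.
\end{proof}

\section{Discussion and comments}

The truncated equation is not required to conserve the energy
$\|u\|_V^2$. Conservation of $\|q_n\|_{L^2}$ suffices for existence, and
the energy identity is recovered after the limit. This is why the ordinary
Fourier projection can replace a basis adapted to the domain.
Proposition~\ref{ode} uses only that $S$ is linear, has divergence-free
values and satisfies \eqref{Sbound}. The motion inside $\mathcal O$ is
fictitious, and by uniqueness $u$ does not depend on the extension chosen.

The double exponential in \eqref{ubounds} improves to a single one. Let
$a=\|u_0\|_{H^3(\Omega)}>0$. Since $\|u(t_0)\|_{H^3(\Omega)}\le Ca$ for
every $t_0\ge0$, uniqueness allows us to apply \eqref{ubounds} from time
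$t_0$, with $A\le Ca$. Thus the $H^s$ norm grows by at most a factor
$C_*=C_*(\Omega,s)\ge1$ on any interval of length $1/a$, and
\[
\|u(t)\|_{H^s(\Omega)}\le C_*^{\,1+at}\,\|u_0\|_{H^s(\Omega)}
\qquad\text{for all }t\ge0 .
\]

The argument is global because the vorticity equation has no stretching
term. In three dimensions $\|q\|_{L^2}$ is not conserved, so
\eqref{mzero} would no longer lead to a linear estimate.

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on Elliptic Boundary Value
Problems}, Van Nostrand, 1965.

\bibitem{BILN} A. V. Busuioc, D. Iftimie, M. C. Lopes Filho and
H. J. Nussenzveig Lopes, \emph{The incompressible $\alpha$-Euler equations
in the exterior of a vanishing disk}, arXiv:2203.14690.

\bibitem{CO} D. Cioranescu and E. H. Ouazar, \emph{Existence and
uniqueness for fluids of second grade}, in: Nonlinear Partial Differential
Equations and Their Applications, Res. Notes in Math. 109, Pitman, 1984,
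178--197.

\bibitem{DF} J. E. Dunn and R. L. Fosdick, \emph{Thermodynamics,
stability, and boundedness of fluids of complexity 2 and fluids of second
grade}, Arch. Rational Mech. Anal. \textbf{56} (1974), 191--252.

\bibitem{He} J. G. Heywood, \emph{On uniqueness questions in the theory of
viscous flow}, Acta Math. \textbf{136} (1976), 61--102.

\bibitem{HMR} D. D. Holm, J. E. Marsden and T. S. Ratiu, \emph{The
Euler--Poincar\'e equations and semidirect products with applications to
continuum theories}, Adv. Math. \textbf{137} (1998), 1--81.

\bibitem{KL} T. Kato and C. Y. Lai, \emph{Nonlinear evolution equations
and the Euler flow}, J. Funct. Anal. \textbf{56} (1984), 15--28.

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the
Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{41}
(1988), 891--907.

\bibitem{LNTZ} M. C. Lopes Filho, H. J. Nussenzveig Lopes, E. S. Titi and
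A. Zang, \emph{Convergence of the 2D Euler-$\alpha$ to Euler equations in
the Dirichlet case: indifference to boundary layers}, Phys. D
\textbf{292--293} (2015), 51--61.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and
Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{OS} M. Oliver and S. Shkoller, \emph{The vortex blob method as a
second-grade non-Newtonian fluid}, Comm. Partial Differential Equations
\textbf{26} (2001), 295--314.

\bibitem{Os} V. I. Oseledets, \emph{On a new way of writing the
Navier--Stokes equation. The Hamiltonian formalism}, Russian Math. Surveys
\textbf{44} (1989), no.~3, 210--211.

\bibitem{Sh} S. Shkoller, \emph{Analysis on groups of diffeomorphisms of
manifolds with boundary and the averaged motion of a fluid},
J. Differential Geom. \textbf{55} (2000), 145--191.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability
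Properties of Functions}, Princeton University Press, 1970.

\bibitem{YZ} X. You and A. Zang, \emph{Global well-posedness of 2D
Euler-$\alpha$ equation in exterior domain}, arXiv:2109.00915.

\bibitem{YZ2} X. You and A. Zang, \emph{Global well-posedness of
second-grade fluid equations in 2D exterior domain}, arXiv:2109.01314.

\end{thebibliography}

\end{document}
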